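\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Kinetic Brownian motion on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinetic Brownian motion is a unit speed random motion on a Riemannian manifold, with Brownian velocity. Angst, Bailleul and Tardif studied its escape direction on rotationally invariant manifolds. We remove the symmetry and solve the Greene--Wu problem for this process. In dimension $d\geq 3$, given a nonincreasing function $k=f''/f$, its Dirichlet problem at infinity is solvable on every Cartan--Hadamard manifold of curvature $K\leq -k(r)$ if and only if $\int^\infty dr/f'(r)<\infty$. No lower curvature bound is needed, whereas Brownian motion requires one even when $K\leq -1$. The bound $K\leq -A/r^2$ forces the existence of nonconstant bounded harmonic functions if and only if $d=2$ or $A>2$: for $A=2$ and every $d\geq 3$, we construct a manifold on which the Poisson boundary of the process is trivial.
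\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and related works}

We determine in this work which upper bounds on the curvature force \textbf{kinetic Brownian motion} to choose a direction at infinity. In $\R^d$, this process is the $C^1$ path whose velocity is a Brownian motion on the unit sphere, run at speed $\sigma^2$. On a manifold it is the Cartan development of that path. Angst, Bailleul and Tardif \cite{ABT} and Li \cite{Li} showed that it interpolates between geodesic motion and Brownian motion as $\sigma$ goes from $0$ to $\infty$.

Its long time behaviour on closed manifolds has since been much studied, see \cite{BT,Dro,RT}. The noncompact results known to us rely on symmetry. The Liouville property of the Euclidean plane is proved in \cite{ABBF}. For a rotationally invariant metric $dr^2+f(r)^2d\theta^2$ of dimension $d\geq 3$, with $f$ log-concave, it is proved in \cite{ABT} that the angle converges and generates the Poisson boundary as soon as
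\begin{equation}\label{eq.ABT}
I_d(f):=\int_1^\infty f^{d-2}(r)\Big(\int_r^\infty f^{1-d}(\rho)\,d\rho\Big)dr<\infty .
\end{equation}
The authors explain their restriction to such manifolds by the sensitivity of Brownian motion to the geometry of a general Cartan--Hadamard manifold.

That sensitivity is well documented. Greene and Wu \cite{GW} conjectured that a Cartan--Hadamard manifold with curvature $K\leq -A/r^2$ outside a compact set carries nonconstant bounded harmonic functions; see \cite{ATU} for the history of the question. The natural way to produce such functions is to solve the Dirichlet problem at infinity. For the Laplacian in dimension at least three, an upper bound on the curvature does not suffice for this: Ancona \cite{Anc} and Borb\'ely \cite{Bor} gave counterexamples with $K\leq -1$.

We show that for kinetic Brownian motion an upper bound does suffice, and we find the exact threshold. Condition \eqref{eq.ABT} is necessary and sufficient for the Dirichlet problem at infinity to be solvable on \emph{all} Cartan--Hadamard manifolds more negatively curved than the model. In the scale of Greene and Wu, the critical constant is $A=2$. At that value the Poisson boundary can be trivial. So the kinetic form of their conjecture is true for $A>2$ and false for $A\leq 2$, in every dimension $d\geq3$. On surfaces it is true for all $A>0$.

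The value $2$ has a simple explanation. When $f(r)=r^\beta$, so that $A=\beta(\beta-1)$, the process spends a time of order at most $R^2$ at distance of order $R$ from the origin. Having unit speed, it turns meanwhile by an angle of order at most $R^{2-\beta}$. Most of our work goes into the converse. We show that additional negative curvature can drive the process sideways at a speed of order one, while its radial motion remains diffusive. We then use this mechanism to make the process forget its coordinates one after the other.

Several ingredients come from earlier work. Adding a multiple of $\dot r$ to $r$ is a device of \cite{ABT}. Warped products with convex warping functions go back to Bishop and O'Neill \cite{BO}, and their use to create an angular drift is the idea behind \cite{Anc,Bor,ATU}. Crossings of planar paths are a classical tool for Poisson boundaries, see \cite{BS} and \cite[Section 3.6]{ABT}. Our averaging over the fibre is inspired by the d\'evissage method of Angst and Tardif \cite{AT}. The use of half-planes on surfaces is due to Kendall \cite{Ken} and Hsu and Kendall \cite{HK}.

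The article is organized as follows. Section \ref{sec.def} recalls the definition of the process. The results are stated in Section \ref{sec.results}, and the positive ones are proved in the rest of Section \ref{sec.CH}. Section \ref{sec.steer} constructs the metrics used for the converse and proves that \eqref{eq.ABT} is necessary. The manifold with trivial Poisson boundary is built in Section \ref{sec.poisson}. Surfaces are treated in Appendix \ref{app}.

\smallskip
The following \textbf{notations} are used throughout.
\begin{itemize}
\item $(\M,g)$ is a smooth complete connected Riemannian manifold of dimension $d$, with sectional curvature $K$. A point of the unit tangent bundle $T^1\M$ is written $z=(p,v)$. Functions on $\M$ are also viewed as functions on $T^1\M$.
\item The parameter $\sigma>0$ is fixed, and $\gamma:=(d-1)\sigma^2/2$.
\item The letters $c$ and $C$ denote positive constants that may change from line to line.
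\end{itemize}

\subsection{Definition of kinetic Brownian motion}\label{sec.def}

Let $H$ be the generator of the geodesic flow on $T^1\M$. Let $\nabla_v$ and $\Delta_v$ be the gradient and the Laplacian of the fibres.

\begin{defi}
Kinetic Brownian motion is the diffusion $z_t=(p_t,v_t)$ on $T^1\M$ with generator $\Op=H+\frac{\sigma^2}{2}\Delta_v$. A smooth function $u$ is \emph{harmonic} if $\Op u=0$.
\end{defi}

The path $p_t$ has unit speed, and the lifetime is infinite. The operator $\Op$ satisfies H\"ormander's bracket condition, and we use three standard consequences \cite{Hor,Bony}.
\begin{itemize}
\item[(H1)] If $Y$ is a bounded shift invariant random variable, then $z\mapsto\EE_z[Y]$ is harmonic. If $\zeta$ is the exit time from an open set, and is almost surely finite, then $z\mapsto \EE_z[\varphi(z_\zeta)]$ is harmonic in that set for every bounded measurable $\varphi$.
\item[(H2)] On compact subsets of its domain, all derivatives of a harmonic function are controlled by its supremum. The constants are uniform along $C^\infty$-convergent sequences of metrics.
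\item[(H3)] The set where a harmonic function attains its maximum is a union of fibres, and is invariant under the forward geodesic flow within the domain.
\end{itemize}
By (H3), an invariant event of probability one for some starting point has probability one for all of them. Hence, if $u$ is a nonconstant bounded harmonic function and $z_0$ is given, some event $\{\lim u(z_t)>\textrm{const}\}$ has $\PP_{z_0}$-probability in $(0,1)$. The Poisson boundary is \emph{trivial} when there is no such $u$.

\begin{lemma}\label{lem.two}
Consider unit balls centred at points $p_n$, whose metrics converge in $C^\infty$, in suitable charts, to the Euclidean one. Let $u_n$ be harmonic over the $n$-th ball, with values in $[0,1]$, and let $v_n,v_n'\in T^1_{p_n}$. One cannot have both $u_n(p_n,v_n)\to1$ and $u_n(p_n,v_n')\to0$.
\end{lemma}

\begin{proof}
By (H2), a subsequence would converge to a $[0,1]$-valued harmonic function taking the values $0$ and $1$ on the same fibre. This contradicts (H3).
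\end{proof}

For a smooth function $\varphi$ on an open subset of $\M$, set $\dot\varphi:=d\varphi(v)$ and
\[
\varphi^\sharp:=\varphi+\dot\varphi/\gamma .
\]
Since $H\dot\varphi=\Hess\varphi(v,v)$ and $\Delta_v\dot\varphi=-(d-1)\dot\varphi$, we have
\begin{equation}\label{eq.sharp}
\Op\varphi^\sharp=\frac1\gamma\Hess\varphi(v,v),\qquad
d\langle\varphi^\sharp(z)\rangle_t=\frac{\sigma^2}{\gamma^2}\big(|\nabla\varphi|^2-\dot\varphi^2\big)(z_t)\,dt .
\end{equation}

\section{Asymptotics on Cartan--Hadamard manifolds}\label{sec.CH}

\subsection{Cartan--Hadamard manifolds}\label{sec.setting}

A Cartan--Hadamard manifold is a complete simply connected manifold with $K\leq0$. Fix an origin $o$ and polar coordinates $(r,\theta)$, with $\theta\in\mathbb S^{d-1}$. A sequence converges to the point $\xi$ of the sphere at infinity if $r\to\infty$ and $\theta\to\xi$. The resulting compactification does not depend on $o$, see \cite{EO}.

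\begin{defi}
The \emph{Dirichlet problem at infinity is solvable} if, for every continuous function $\varphi$ on $\mathbb S^{d-1}$, there is a harmonic function $u$ on $T^1\M$ such that, for every $\xi$, we have $u(p,v)\to\varphi(\xi)$ as $p\to\xi$, uniformly in $v$.
\end{defi}

By a \emph{comparison function} we mean a positive, convex and log-concave $C^2$ function $f$ on a half-line $[R_0,\infty)\subset[0,\infty)$, with $f'>0$. Its logarithmic derivative $a=f'/f$ is nonincreasing, and
\[
0\leq f''/f\leq a^2,\qquad 1/a(r)\leq C(1+r).
\]
Let $k:[0,\infty)\to(0,\infty)$ be smooth and nonincreasing, and let $f$ solve
\begin{equation}\label{eq.jacobi}
f''=kf,\qquad f(0)=0,\quad f'(0)=1 .
\end{equation}
Then $f'^2-kf^2$ is nondecreasing, hence positive, so $f$ is a comparison function on $[1,\infty)$. If $K\leq-k(r)$, the Hessian comparison theorem \cite{GW} gives $\Hess r\geq a(r)(g-dr^2)$.

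\subsection{Statement of the results}\label{sec.results}

\subsubsection{Asymptotics of classical Brownian motion}

For the Laplacian, the Dirichlet problem at infinity was solved under pinched negative curvature by Anderson \cite{And} and Sullivan \cite{Sul}. The following results are the closest to ours.

\begin{theo}
Consider the Laplacian of a Cartan--Hadamard manifold.
\begin{enumerate}
\item \emph{(Hsu \cite{Hsu})} The Dirichlet problem at infinity is solvable if $-Cr^{2b}\leq K\leq-\beta(\beta-1)/r^2$ outside a compact set, with $\beta>b+2>2$.
\item \emph{(Hsu and Kendall \cite{HK}, sharpened by Neel \cite{Neel})} If $d=2$, it is solvable as soon as $K\leq-A/r^2$ outside a compact set, for some $A>0$.
\item \emph{(Ancona \cite{Anc})} It is not solvable on some manifolds of dimension $3$ with $K\leq-1$.
\end{enumerate}
\end{theo}

\subsubsection{Asymptotics of kinetic Brownian motion}

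From now on, harmonic functions and the Dirichlet problem refer to $\Op$.

\begin{theo}[Sharp comparison theorem]\label{thm.A}
Let $d\geq3$ and $\sigma>0$. Let $k$ be smooth, positive and nonincreasing, and let $f$ solve \eqref{eq.jacobi}. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\int_1^\infty\frac{dr}{f'(r)}<\infty$.
\item On every Cartan--Hadamard manifold of dimension $d$ with $K\leq-k(r)$, the angle $\theta_t$ of kinetic Brownian motion converges almost surely, for every starting point.
\item On every such manifold, the Dirichlet problem at infinity is solvable.
\end{enumerate}
When they hold, the unique solution is $u(z)=\EE_z[\varphi(\theta_\infty)]$. When they fail, there is such a manifold on which $\theta_t$ almost surely has no limit, for every starting point.
\end{theo}

\begin{remark}
Condition (1) is condition \eqref{eq.ABT}. Indeed, for $\rho\geq r$ we have $f'(\rho)\geq f'(r)$ and $f(\rho)\leq f(r)e^{a(r)(\rho-r)}$, which gives
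\[
\frac{1}{(d-1)f'(r)}\leq f^{d-2}(r)\int_r^\infty f^{1-d}\leq\frac{1}{(d-2)f'(r)} .
\]
It holds for $k\equiv1$. So on Ancona's manifolds the kinetic Dirichlet problem is solvable for every $\sigma$, although it is not solvable for the limit process as $\sigma\to\infty$.
\end{remark}

The failure of the Dirichlet problem does not by itself exclude bounded harmonic functions, as the examples of \cite{ATU} show. The next theorem settles their existence in the setting of Greene and Wu.

\begin{theo}[The Greene--Wu problem]\label{thm.B}
Let $\sigma>0$.
\begin{enumerate}
\item Suppose that $d\geq3$ and $A>2$, or that $d=2$ and $A>0$. On every Cartan--Hadamard manifold of dimension $d$ with $K\leq-A/r^2$ outside a compact set, $\theta_t$ converges almost surely and the Dirichlet problem at infinity is solvable.
\item For every $d\geq3$ there is a Cartan--Hadamard manifold of dimension $d$, with $K<0$ everywhere and $K\leq-2/r^2$ for $r\geq1$, on which every bounded harmonic function is constant.
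\end{enumerate}
\end{theo}

\begin{remark}
We do not claim that $\theta_\infty$ generates the whole Poisson boundary in the solvable case. Our examples depend on $\sigma$ and are not rotationally invariant, so they do not address the necessity of \eqref{eq.ABT} for the model itself. We make no claim about the conjecture of Greene and Wu for the Laplacian.
\end{remark}

\subsection{Asymptotics of the radial component}

The estimates of this section will be applied to distance functions and, later, to Busemann functions. Let $f$ be a comparison function on $[R_0,\infty)$. Let $\rho$ be a continuous function on $\M$, smooth near $\{\rho\geq R_0\}$, and satisfying on that set
\begin{equation}\label{eq.hess}
|\nabla\rho|=1,\qquad\Hess\rho\geq a(\rho)\,(g-d\rho^2).
\end{equation}
We call $\rho(z)$ the \emph{level} of $z$, and we set
\[
\tau_R:=\inf\{t:\rho_t\leq R\},\qquad T_R:=\inf\{t:\rho_t\geq R\},\qquad I(s):=\int_s^\infty f^{-2}\leq\frac1{f(s)f'(s)} .
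\]

\begin{prop}\label{prop.radial}
Let $d\geq3$ and $\rho(z)\geq R\geq R_0+1$.
\begin{enumerate}
\item We have $\PP_z(\tau_R<\infty)\leq I(\rho(z))/I(R+2/\gamma)$.
\item Let $G$ be a positive nonincreasing $C^2$ function with $|G'|+|G''|\leq C_GG$ and $\int_{R_0}^\infty G/a<\infty$. Then
\[
\EE_z\int_0^{\tau_R}G(\rho_t)\,dt\leq C\,\Psi(\rho(z)),\qquad
\Psi(s):=\int_s^\infty f^{-2}(t)\Big(\int_{R_0}^tGf^2\Big)dt\leq\int_{R_0}^\infty\frac Ga .
\]
The constant depends only on $d,\sigma,f$ and $C_G$, and $\Psi$ tends to $0$ at infinity.
\end{enumerate}
\end{prop}

\begin{proof}
Set $s:=\rho^\sharp+1/\gamma\in[\rho,\rho+2/\gamma]$, $q:=1-\dot\rho^2$ and $m:=\Hess\rho(v,v)$. Then $m\geq a(s)q$. We have no upper bound on $m$. By \eqref{eq.sharp},
\begin{equation}\label{eq.psi}
\gamma\,\Op\psi(s)=\psi'(s)\,m+\frac{\psi''(s)\,q}{d-1}.
\end{equation}
If $\psi'\geq0$ and $\psi''+2a\psi'=G$, then, as $d\geq3$,
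\begin{equation}\label{eq.psi2}
\gamma\,\Op\psi(s)\geq\psi'(s)\big(m-a(s)q\big)+\frac{G(s)\,q}{d-1}.
\end{equation}
Taking $\psi=-I$ and $G=0$, we see that $I(s_t)$ is a nonnegative supermartingale up to $\tau_R$. This proves (1).

The bound on $\Psi$ follows from Fubini's theorem and the bound on $I$. Apply \eqref{eq.psi2} to $\psi=-\Psi$. Since $a$ is bounded and $G$ is nonincreasing, we have $\psi'\geq cG$ on $[R_0+1,\infty)$. Therefore
\[
-\Op\Psi(s)\geq c\,G(s)(m+q),\qquad\Psi(s)\geq c\,G(s),
\]
where the second inequality also uses $|G'|\leq C_GG$. Next,
\begin{equation}\label{eq.q}
\Op q=2\gamma-d\sigma^2q-2\dot\rho\,m .
\end{equation}
Both $\Op G(s)$ and $\langle\nabla_vq,\nabla_vG(s)\rangle$ are bounded in absolute value by $CG(s)(m+q)$. Hence
\[
\Op\big(qG(s)\big)\geq2\gamma G(s)-CG(s)(m+q).
\]
For $C'$ large enough, the function $U=C'\Psi(s)-qG(s)$ is thus nonnegative and satisfies $\Op U\leq-2\gamma G(s)\leq-cG(\rho)$. Optional stopping gives (2).
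\end{proof}

\subsection{Asymptotics of the angular component}

Let $\M$ be a Cartan--Hadamard manifold and take $\rho=r$. Since $\Hess(r^2/2)\geq g$, formula \eqref{eq.sharp} gives
\begin{equation}\label{eq.r2}
\Op(r^2/2)^\sharp\geq1/\gamma ,
\end{equation}
so each $T_R$ is almost surely finite. The following criterion is the usual one.

\begin{lemma}\label{lem.criterion}
Suppose that, for all $R$ and $\delta>0$,
\[
\PP_z\big(r_t>R\ \textrm{and}\ \operatorname{dist}(\theta_t,\theta_0)\leq\delta\ \textrm{for all}\ t\geq0\big)\longrightarrow1
\]
as $r(z)\to\infty$, uniformly in $z$. Then $r_t\to\infty$ and $\theta_t$ converges almost surely, and $u(z)=\EE_z[\varphi(\theta_\infty)]$ is the unique solution of the Dirichlet problem at infinity.
\end{lemma}

\begin{proof}
The strong Markov property at $T_S$, with $S\to\infty$, shows that $r_t\to\infty$ and that $\theta_t$ is Cauchy. The function $u$ is harmonic by (H1), and the hypothesis gives its boundary values. Any solution $u'$ is bounded, so $u'(z)=\EE_z[\lim u'(z_t)]=u(z)$.
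\end{proof}

\begin{prop}\label{prop.angular}
Let $d\geq3$. Suppose that $r$ satisfies \eqref{eq.hess} for a comparison function with $\int^\infty dr/f'<\infty$. Then the conclusions of Lemma \ref{lem.criterion} hold.
\end{prop}

\begin{proof}
We may assume $R_0>0$. A normal Jacobi field $J$ along a ray from $o$, vanishing at $o$, satisfies $\frac12(|J|^2)'=\Hess r(J,J)\geq a|J|^2$ for $r\geq R_0$. Hence $|\dot\theta_t|\leq C/f(r_t)$ when $r_t\geq R_0$. Apply Proposition \ref{prop.radial} with $G=1/f$, for which $G/a=1/f'$. Both $\PP_z(\tau_R<\infty)$ and $\EE_z\int_0^{\tau_R}|\dot\theta_t|\,dt$ tend to $0$ as $r(z)\to\infty$.
\end{proof}

This proves that (1) implies (2) and (3) in Theorem \ref{thm.A}. Suppose now that $K\leq-A/r^2$ outside a compact set. Apply Hessian comparison with a function $k\geq0$ that vanishes on a large initial interval, is at most $A/r^2$, and equals $A/r^2$ eventually. For large $r$ we then have
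\begin{equation}\label{eq.power}
f(r)=\alpha r^\beta+\alpha'r^{1-\beta},\qquad\alpha>0,\quad\beta>1,\quad\beta(\beta-1)=A .
\end{equation}
This is a comparison function on a half-line, and $1/f'$ is integrable when $A>2$. So Theorem \ref{thm.B}(1) holds for $d\geq3$.

\section{Steering the process with curvature}\label{sec.steer}

We assume $d\geq3$ in this section and the next.

\subsection{A class of warped products}

Extend $k$ to a smooth nonincreasing function on $\R$, equal to a constant $\mu^2$ on $(-\infty,-1]$, with $\mu>0$. Let $f_0$ be the solution of $f_0''=kf_0$ which is a multiple of $e^{\mu\rho}$ on that half-line and satisfies $f_0(0)=1$. As $f_0'^2-kf_0^2$ is nondecreasing, $a_0:=f_0'/f_0$ is nonincreasing and
\[
\sqrt k\leq a_0\leq\mu .
\]
In particular $f_0$ is a comparison function on $[0,\infty)$.

\begin{defi}
A metric $g=d\rho^2+g_\rho$ on $\R\times\R^{d-1}=\{(\rho,\bx)\}$ is \emph{admissible} if
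\[
g_\rho\geq f_0(\rho)^2|d\bx|^2,\qquad K\leq-k(\rho),\qquad\Hess\rho\geq a_0(\rho)(g-d\rho^2).
\]
\end{defi}

An admissible metric is complete, and $r\geq|\rho|$ for the origin $o=(0,0)$. It is therefore a Cartan--Hadamard metric with $K\leq-k(r)$. We shall build such metrics layer by layer. The next lemma allows us to fix constants before the higher layers are known.

\begin{lemma}\label{lem.unif}
For every admissible metric, almost surely $\rho_t\to\infty$ and $\int_0^\infty e^{-\mu\rho_t}dt<\infty$. The following hold uniformly over all admissible metrics.
\begin{enumerate}
\item As $\rho(z)\to\infty$, we have $\PP_z(\tau_R<\infty)\to0$ for each $R$, and $\int_0^\infty e^{-\mu\rho_t}dt\to0$ in probability.
\item For each $S$, the variables $\sup_{t\leq T_S}|\bx_t|$ are tight when the starting position ranges over a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from Proposition \ref{prop.radial} with $G=e^{-\mu\rho}$. On $\{\rho\leq S\}$ we have $m\geq a_0(S)q$. So \eqref{eq.sharp} and \eqref{eq.q} give $\Op(\rho^\sharp+\eps q)\geq2\eps\gamma$ there, for some $\eps>0$ independent of the metric. This bounds $\EE_z[T_S]$. Point (2) follows from the unit speed and the lower bound on $g$. The first assertion follows from (1) and the strong Markov property at $T_S$.
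\end{proof}

A \emph{profile} is a smooth function $F\geq f_0$ on $\R$ such that $F'\geq a_0F$ and $F''\geq kF$, with $F''=kF$ for large $\rho$. From now on $a$ stands for $F'/F$. It is nonincreasing where $F''=kF$. Let $B$ be the plane with metric $g_B=d\rho^2+F^2dx^2$. Call a function $h$ on an open subset of $B$ \emph{$k$-convex} if
\[
\Hess_Bh\geq k(\rho)\,h\,g_B\qquad\textrm{and}\qquad\partial_\rho h\geq a_0(\rho)\,h .
\]
For a positive function of $\rho$ alone, this means $h''\geq kh$ and $h'\geq a_0h$, whatever the profile, since $aa_0\geq k$.

A \emph{warping function} is a $k$-convex function $h\geq f_0$ on $B$. Writing $\bx=(x,y)\in\R\times\R^{d-2}$, it defines the metric
\begin{equation}\label{eq.warped}
g=d\rho^2+F(\rho)^2dx^2+h(\rho,x)^2|dy|^2 .
\end{equation}
This metric is admissible. Indeed, by \cite{BO} its curvature operator is block diagonal, with blocks $-F''/F$, $-\Hess_Bh/h$ and $-|\nabla h|^2/h^2$, each at most $-k$. The principal curvatures of the level sets of $\rho$ are $a$ and $\partial_\rho h/h$.

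We modify warping functions with a regularized maximum. Fix a smooth convex function $\phi$ equal to $1$ on $(-\infty,\frac12]$ and to the identity on $[2,\infty)$. For $h>0$, set
\[
\rmax(h,Q):=h\,\phi(Q/h)\geq\max(h,Q).
\]
This function is convex, nondecreasing in both variables and homogeneous of degree one. By the chain rule and Euler's identity, it preserves $k$-convexity.

We call the following operation \emph{closing $h$ at level $R$ with $Q$}. Let $h$ be positive and $k$-convex on $\{\rho\leq R+1\}$, and bounded on $\{R\leq\rho\leq R+1\}$. Let $Q(\rho)$ be continuous, zero for $\rho\leq R$, and positive and $k$-convex for $\rho>R$. For a large constant $L$, replace $h$ by $\rmax(h,LQ)$ on $\{\rho\leq R+1\}$, and by $LQ$ above. The result is smooth and $k$-convex. It equals $h$ below level $R$, and does not depend on $x$ above level $R+1$. Unless otherwise stated we take $Q=(e^{\mu\rho}-e^{\mu R})_+$. Then $e^{-\mu\rho}Q$ is nondecreasing, which will give us control of the quantity
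\[
\iota(h):=\inf_{\rho\geq0}e^{-\mu\rho}h .
\]

Set $\eta:=\nabla\log h$, with components $(\eta_\rho,\eta_x)$ in the orthonormal frame $(\partial_\rho,F^{-1}\partial_x)$. The next lemma prescribes $\eta$ on an arbitrarily large box, without changing the metric below a given level.

\begin{lemma}[Adding a layer]\label{lem.layer}
Let $h$ be a warping function and $R_0\geq0$. Assume that, for $\rho\geq R_0$, $h$ does not depend on $x$ and $F''=kF$. There is $\kappa_*>2/a(R_0+1)$ with the following property.

Let $\Lambda\geq1$, $R'>R_0+1$ and $X>0$. Let $\kappa$ be smooth and nondecreasing on $[R_0+1,\infty)$, and equal to $\kappa_*$ near $R_0+1$. Let $E:\R\to\R$ be smooth and bounded above, with $|E'|\leq1$, $E''\geq-1$, and
\[
E''(x)+a(\rho)\kappa(\rho)\geq0\qquad\textrm{for }R_0+1\leq\rho\leq R'+1 .
\]
Then there is a warping function $\tilde h$, equal to $h$ for $\rho\leq R_0$ and independent of $x$ for $\rho\geq R'+1$, with $\iota(\tilde h)\geq\iota(h)$, whose logarithmic gradient on $[R_0+1,R']\times[-X,X]$ is
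\begin{equation}\label{eq.eta}
\eta_\rho=a+\frac{\Lambda\kappa}{F^2},\qquad\eta_x=\frac{\Lambda E'}{F}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth nonincreasing function $\kappa_0$ on $(R_0,R_0+1]$, equal to $1/(\rho-R_0)$ near $R_0$ and to $1$ near $R_0+1$. The ratio $F^2\kappa_0'/\kappa_0^2$ is bounded. Extend $\kappa$ by $\kappa_*\kappa_0$ to $(R_0,R_0+1]$, and set $\omega:=E''+a\kappa$. If $\kappa_*$ is large enough, then
\begin{equation}\label{eq.kappa}
\kappa'\geq-\frac{\kappa^2}{2F^2}\quad\textrm{and}\quad\omega\geq1\qquad\textrm{for }R_0<\rho\leq R_0+1 .
\end{equation}
For $R_0<\rho\leq R'+1$, define
\[
P:=F\exp\Big(\Lambda E(x)+\Lambda\int_{R_0+1}^\rho\frac{\kappa}{F^2}\Big).
\]
Its logarithmic gradient is \eqref{eq.eta}, so $\partial_\rho P\geq a_0P$. In the orthonormal frame, the Hessian of a function $\varphi$ on $B$ is
\begin{equation}\label{eq.hessB}
\Hess_B\varphi=\begin{pmatrix}\varphi_{\rho\rho}&\partial_\rho(\varphi_x/F)\\ \partial_\rho(\varphi_x/F)&\varphi_{xx}/F^2+a\varphi_\rho\end{pmatrix}.
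\end{equation}
This gives
\[
\frac{\Hess_BP}{P}=\begin{pmatrix}k&0\\0&a^2\end{pmatrix}
+\frac{\Lambda}{F^2}\begin{pmatrix}\Lambda\kappa^2/F^2+\kappa'&\Lambda\kappa E'/F\\ \Lambda\kappa E'/F&\Lambda E'^2+\omega\end{pmatrix}.
\]
For $\rho\geq R_0+1$ the last matrix is nonnegative, since $\kappa'\geq0$ and $\omega\geq0$. For $\rho\leq R_0+1$, by \eqref{eq.kappa}, its diagonal is positive and its determinant is at least
\[
\frac{\kappa^2}{F^2}\Big[\big(\Lambda-\tfrac12\big)\omega-\tfrac12\Lambda E'^2\Big]\geq0 .
\]
As $a^2\geq k$, the function $P$ is $k$-convex.

Moreover $P$ is bounded, and tends to $0$ uniformly in $x$ as $\rho\downarrow R_0$. So $\rmax(h,LP)$ equals $h$ near level $R_0$, and extends smoothly by $h$ below. For $L$ large it equals $LP$ on the box. Closing it at level $R'$ gives $\tilde h$.
\end{proof}

\subsection{Kinetic Brownian motion in warped coordinates}

For the metric \eqref{eq.warped}, write $v=(v_\rho,v_x,w)$, with $w\in\R^{d-2}$, in the orthonormal frame along the coordinate axes. Translations of $y$ are isometries, so
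\[
\bar z_t:=(\rho_t,x_t,v_t)
\]
is a diffusion on $\R^2\times\mathbb S^{d-1}$. We call it the \emph{base subdiffusion}. The remaining coordinate satisfies
\begin{equation}\label{eq.ydot}
|\dot y_t|\leq1/h(\rho_t,x_t)\leq e^{-\mu\rho_t}/\iota(h)\qquad\textrm{when }\rho_t\geq0 .
\end{equation}
For a function $\Theta$ on $B$ we have
\begin{equation}\label{eq.hessM}
\Hess\Theta(v,v)=\Hess_B\Theta(v,v)+\langle\nabla\Theta,\eta\rangle|w|^2 .
\end{equation}
So the process is pushed along $\eta$ with a force $|\eta||w|^2$. A large $\eta$ makes $w$ small, but the noise keeps regenerating it. The next inequality expresses this balance, with no restriction on the size of $\eta$.

\begin{lemma}\label{lem.lyap}
Let $\Theta$ and $\chi\geq0$ be smooth functions on an open subset of $B$. Set $C_0:=d+2/\sigma^2$ and $Y:=\Theta^\sharp-\chi|w|^2/(\gamma\sigma^2)$. Wherever
\begin{equation}\label{eq.cond}
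\langle\nabla\Theta,\eta\rangle+C_0\,\chi\,(1+|\eta|)\leq0,
\end{equation}
we have $\gamma\,\Op Y\leq\Hess_B\Theta(v,v)-\chi+|\nabla\chi|/\sigma^2$.
\end{lemma}

\begin{proof}
The geodesic flow preserves $h|w|$, so
\[
\Op|w|^2=-2\langle\eta,v\rangle|w|^2+\sigma^2\big(d-2-d|w|^2\big).
\]
As $d\geq3$, it follows that $\Op(\chi|w|^2)\geq\sigma^2\chi-|\nabla\chi|-\sigma^2C_0\chi(1+|\eta|)|w|^2$. Combine this with \eqref{eq.sharp} and \eqref{eq.hessM}.
\end{proof}

\subsection{A manifold without escape direction}

We now finish the proof of Theorem \ref{thm.A}. Assume that $\int^\infty dr/f'=\infty$, and take the profile $F=f_0$. The solution $F\int_\rho^\infty F^{-2}$ of $u''=ku$ is convex and bounded on $[0,\infty)$, so its derivative tends to $0$. Since $f$ is a linear combination of this solution and $F$, the ratio $f'/F'$ has a positive limit. Hence $\int^\infty d\rho/F'=\infty$. In particular $a\to0$.

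\begin{prop}\label{prop.sweep}
Let $h$ and $R_0$ be as in Lemma \ref{lem.layer}. Let $z_0$ lie over the origin, and let $n\geq1$. One can add a layer above $R_0$ so that, with $\PP_{z_0}$-probability at least $1-2^{-n}$, the coordinate $x_t$ exceeds $n$ before time $T_{R'}$. The same holds for $-x_t$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $x_t$. The parameters $R'$ and $X$ will be chosen last. Take $\kappa\equiv\kappa_*$ and $\Lambda=F(R')$. Take $E(x)=x$ for $x\leq X$, and let $E'$ decrease from $1$ to $0$ on an interval beyond $X$, long enough for Lemma \ref{lem.layer} to apply. On the box,
\[
b:=\eta_x=\frac{F(R')}{F}\geq1,\qquad0\leq\eta_\rho=a\Big(1+\frac{\kappa_*b}{F'}\Big)\leq C_1ab,
\]
with $C_1=1+\kappa_*/F'(R_0)$. Set $\eps_0=1/(6C_0)$ and $\delta=\min\big(\eps_0/2,1/(2C_1)\big)$. Choose $R_1>R_0+1$ such that $C_1a\leq1$ and $(1+\eps_0/\sigma^2)a\leq\eps_0/2$ above level $R_1$. We apply Lemma \ref{lem.lyap} to
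\[
\Theta=\delta J(\rho)-x,\qquad J(\rho):=\int_{R_1}^\rho\frac{1}{F'},\qquad\chi=\frac{\eps_0}{F}.
\]
In the box and above level $R_1$, we have $\langle\nabla\Theta,\eta\rangle\leq(\delta C_1-1)b/F\leq-b/(2F)$ and $1+|\eta|\leq3b$. So \eqref{eq.cond} holds. By \eqref{eq.hessB} and $J''\leq0$, we have $\Hess_B\Theta(v,v)\leq(\delta+a)/F$. Since $|\nabla\chi|=\eps_0a/F$, we get $\Op Y\leq0$. Also $|Y-\Theta|\leq C_2$, for a constant $C_2$ independent of $R'$ and $X$.

Let $\eps=2^{-n}/3$. By Lemma \ref{lem.unif}, choose $S>R_1$ such that the process started at level $S$ returns to level $R_1$ with probability at most $\eps$. Then choose $N\geq n$ such that $\PP_{z_0}(|x_{T_S}|>N)\leq\eps$. Neither choice depends on $R'$ or $X$.

Start the process at level $S$ with $|x|\leq N$, and stop it when it leaves $(R_1,R')\times(-X,2N)$, where $X>2N$ and $R'>S$. Then $Y+2N+C_2$ is a nonnegative supermartingale. Its initial value is at most $\delta J(S)+3N+2C_2$. It is at least $\delta J(R')$ on the top side of the rectangle, and at least $X$ on the left side. As $J(\infty)=\infty$, we can choose $R'$ and $X$ so that the exit is through one of these two sides with probability at most $\eps$. Exit through the bottom has probability at most $\eps$. In the remaining case $x_t$ reaches $2N$.
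\end{proof}

Close $h=F$ at level $0$, so that $\iota(h)>0$. Apply Proposition \ref{prop.sweep} for $n=1,2,\dots$, with alternating signs, each layer lying above the previous one. The warping functions stabilize on each set $\{\rho\leq R\}$. For the limit metric, the Borel--Cantelli lemma gives
\[
\limsup x_t=+\infty,\qquad\liminf x_t=-\infty,\qquad\PP_{z_0}\textrm{-almost surely}.
\]
This event is invariant, so it is almost sure for every starting point. By Lemma \ref{lem.unif} and \eqref{eq.ydot}, we have $\rho_t\to\infty$, and $y_t$ has a limit $y_\infty$.

The vertical lines $\rho\mapsto(\rho,\bx)$ are geodesics. The process meets both $\{x=0\}$ and $\{x=1\}$ at arbitrarily large times. Since the exponential map extends continuously to the sphere at infinity \cite{EO}, the upper ends of the vertical lines through $(0,0,y_\infty)$ and $(0,1,y_\infty)$ are both accumulation points of $p_t$. They are distinct, because the distance from $(\rho,0,y_\infty)$ to the second line is at least $\min(\rho/2,f_0(\rho/2))$. So $\theta_t$ has no limit.

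Finally, if $u$ solves the Dirichlet problem for $\varphi$, then $\varphi(\theta_t)$ converges along with the bounded martingale $u(z_t)$. This cannot hold for all coordinate functions $\varphi$ on the sphere. Theorem \ref{thm.A} is proved. \qed

\section{Poisson boundary at the critical curvature}\label{sec.poisson}

We prove here Theorem \ref{thm.B}(2). Take $k(\rho)=2/\rho^2$ for $\rho\geq1$. For large $\rho$, every profile has the form $F=\alpha\rho^2+\alpha'/\rho$, with $\alpha>0$. In particular $\rho a\to2$ and $aF'\to4\alpha$.

On the warped products above, the limit $y_\infty$ is a nontrivial invariant variable. We first arrange that the base subdiffusion has no invariant variable. We then let each of the $d-1$ horizontal coordinates play the role of $x$ in turn.

\subsection{Poisson boundary of the base subdiffusion}

Fix a profile $F$. In this subsection, constants depend only on $F$, $d$ and $\sigma$. Given $h$ and $R_0$ as in Lemma \ref{lem.layer}, the \emph{focusing layer at scale $R$} is the layer with
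\[
E(x)=-\log\cosh x,\qquad\kappa=\rmax(\kappa_*,1/a),\qquad\Lambda=MF'(R)^2,\qquad R'=4R,
\]
where $M\geq10$ is a constant fixed below. The hypotheses of the lemma hold for large $R$, because $E''\geq-1$ and $a\kappa\geq1$. Above some level independent of $R$ we have $\kappa=1/a$, and there \eqref{eq.eta} reads
\begin{equation}\label{eq.focus}
\eta_\rho=a+\lambda,\qquad\eta_x=-\lambda F'\tanh x,\qquad\lambda:=Ma\,\frac{F'(R)^2}{F'^2}.
\end{equation}
This layer brings the process to a distance of order $R$ from the line $x=0$ by the time it reaches level $R$.

\begin{lemma}\label{lem.focus}
There are constants $M$ and $C_3$ with the following property. Given $h$ and $R_0$, there is a level $S>R_0$ such that, for every $N$, if $R$ and then $X$ are large enough,
\[
\PP_z\big(|x_{T_R}|\leq C_3/R\big)\geq1/2\qquad\textrm{whenever }\rho(z)=S\textrm{ and }|x(z)|\leq N .
\]
\end{lemma}

\begin{proof}
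We work in the rectangle $[R_1,R]\times[-X,X]$, where $R_1$ is large in terms of $M$ and $R_0$, but independent of $R$ and $X$. There $\lambda\geq Ma$. We apply Lemma \ref{lem.lyap} to
\[
\Theta=\rho^3\psi(x),\qquad\chi=10\rho\,\psi(x),\qquad\psi(x):=\sinh^2(Mx).
\]
Set $\Xi(x):=M\coth(Mx)\tanh x$, so that $\Xi\geq\max(1,M\tanh|x|)$. Since $3/\rho\sim\frac32a$ and $a\leq\lambda/10$,
\[
\langle\nabla\Theta,\eta\rangle=\Big(\frac3\rho(a+\lambda)-2a\lambda\,\Xi\Big)\Theta\leq\Big(\frac74-2\,\Xi\Big)a\lambda\,\Theta\leq-\frac14a\lambda\,\Xi\,\Theta .
\]
On the other hand $\chi\leq10a^2\Theta$, and
\[
a(1+|\eta|)\leq2a+a\lambda+\lambda\,aF'\tanh|x|\leq\lambda\,\Xi\Big(\frac{2+5\alpha}{M}+a\Big).
\]
So \eqref{eq.cond} holds if we fix $M\geq80C_0(2+5\alpha)$ and take $R_1$ large.

We have $|\psi'|\leq C(\sqrt\psi+\psi)$ and $\psi''\leq C(1+\psi)$. For $R_1$ large, the two diagonal entries of $\Hess_B\Theta$ in \eqref{eq.hessB} are therefore at most $8\rho\psi+C/\rho$. The off-diagonal entry is $(\rho^3/F)'\psi'$, of absolute value at most $C(\sqrt\psi+\psi)\leq\rho\psi+C/\rho$. Likewise $|\nabla\chi|/\sigma^2\leq\rho\psi+C/\rho$ and $|\nabla\Theta|\leq C(\rho^2\psi+1)$. Hence
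\[
\Op Y\leq C/\rho,\qquad|Y-\Theta|\leq\Theta/2+C .
\]

Choose $S>R_1$ such that the probability of returning from level $S$ to level $R_1$ is at most $1/8$, for all admissible metrics. Let $\zeta$ be the exit time from the rectangle. Proposition \ref{prop.radial}, applied with $f_0$ and $G=e^{-\rho/R}/(1+\rho)$, gives $\EE_z\int_0^\zeta dt/\rho_t\leq CR$. If $R$ is large in terms of $S$ and $N$, it follows that
\[
\EE_z[\Theta(z_\zeta)]\leq CR .
\]
By Markov's inequality, exit through the sides $|x|=X$ has probability at most $1/8$ when $X$ is large. On the top side, $|x|>C_3/R$ implies $\Theta>C_3^2R$. This has probability at most $1/4$ when $C_3$ is large.
\end{proof}

Consider the zone
\[
Z_R:=[R/2,4R]\times[-2C_3/R,\,2C_3/R]\subset B .
\]
By \eqref{eq.focus}, we have $a+|\eta|\leq C/R$ on $Z_R$. All higher derivatives of $\log F$ and $\log h$ along the orthonormal frame also tend to $0$ there as $R\to\infty$. So unit balls lying over $Z_R$ converge in $C^\infty$ to the Euclidean ball.

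\begin{lemma}\label{lem.cross}
There is a constant $c_1>0$ such that the following holds for large $R$. Start two independent processes at level $R$, with $|x|\leq C_3/R$. With probability at least $c_1$, their projections on $B$, stopped on leaving $Z_R$, intersect at a point at distance more than $1$ from $\partial Z_R$.
\end{lemma}

\begin{proof}
Consider the rescaled process $(\varrho_t,\xi_t):=(\rho_{R^2t}/R,\,Rx_{R^2t})$, stopped on leaving the rectangle $[\frac12,4]\times[-2C_3,2C_3]$. Replacing $\rho$ and $x$ by $\rho^\sharp$ and $x^\sharp$ changes it by $O(1/R)$. On $Z_R$, formulas \eqref{eq.hessB} and \eqref{eq.hessM} give $\Hess\rho=O(R^{-1})$ and $\Hess x=O(R^{-3})$. By \eqref{eq.sharp}, the modified process is a semimartingale whose drift and bracket have bounded densities. These processes are therefore tight as $R\to\infty$.

For $i,j\in\{\rho,x\}$ we have $\Op(v_iv_j)=\sigma^2(\delta_{ij}-d\,v_iv_j)+O(1/R)$. So the averages of $v_iv_j$ over time intervals of length of order $R^2$ converge in probability to $\delta_{ij}/d$. By \eqref{eq.sharp} again, every limit point is, inside the rectangle, an It\^o process with drift bounded by a constant and with covariance matrix
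\[
\frac{2}{d\gamma}\operatorname{diag}\big(1,\alpha^{-2}\varrho^{-4}\big).
\]
Take a smooth path in the interior of the rectangle, issued from the starting point. By Girsanov's theorem and the support theorem \cite[Section I.8]{Bass}, such a process stays in a given open tube around that path with probability bounded below. The bound is uniform over compact families of paths. As the tubes are open, half of that bound holds for the rescaled process when $R$ is large, uniformly in the starting point.

From the two starting points, choose two such paths which cross transversally at $(2,0)$. Any two continuous paths in sufficiently thin tubes around them intersect near that point. Independence concludes the proof.
\end{proof}

\begin{prop}\label{prop.base}
Let $h_0$ be a warping function independent of $x$. One can add to it an infinite sequence of layers, above any prescribed level, so that the limit manifold $\mathcal W$ has the following property. As $S'\to\infty$, the total variation distance between the laws of $\bar z_{T_{S'}}$ for two starting points tends to $0$, uniformly over compact sets of starting points of the base subdiffusion.
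\end{prop}

\begin{proof}
Fix $z_0$. The $n$-th layer is a focusing layer placed above the previous ones. Let $S_n$ be the level given by Lemma \ref{lem.focus}. By Lemma \ref{lem.unif}, choose $N_n$ with $\PP_{z_0}(|x_{T_{S_n}}|>N_n)\leq2^{-n}$. Then choose the scale $R_n$ and the width large enough for Lemmas \ref{lem.focus} and \ref{lem.cross}.

Let $z_t$ and $z'_t$ be independent processes on $\mathcal W$, started at $z_0$. Almost surely, both reach level $S_n$ with $|x|\leq N_n$ for all large $n$. Conditionally on their histories up to these hitting times, they then have probability at least $c_1/4$ of crossing as in Lemma \ref{lem.cross} before reaching level $S_{n+1}$. By the conditional Borel--Cantelli lemma, there are almost surely times $t_n,t_n'\to\infty$, for infinitely many $n$, such that $z_{t_n}$ and $z'_{t'_n}$ lie over the same point of $Z_{R_n}$, at distance more than $1$ from its boundary.

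Suppose that some nonconstant bounded harmonic function does not depend on $y$. As explained in Section \ref{sec.def}, there is then an invariant event $\mathcal A$ of the base subdiffusion with $0<\PP_{z_0}(\mathcal A)<1$. The function $u=\PP_\cdot(\mathcal A)$ is harmonic and independent of $y$, and $u(z_t)\to\mathbf 1_{\mathcal A}$. So with positive probability $u(z_{t_n})\to1$ and $u(z'_{t'_n})\to0$. This contradicts Lemma \ref{lem.two}.

If the conclusion of the proposition failed, there would be levels $S'_n\to\infty$ and sets $D_n$ such that the functions $\PP_\cdot(\bar z_{T_{S'_n}}\in D_n)$ have oscillation bounded below on a fixed compact set. By (H1) and (H2), a subsequence would converge to a nonconstant bounded harmonic function independent of $y$, which we have just excluded.
\end{proof}

\subsection{Erasing one coordinate}

Say that an admissible metric is \emph{standard above $R$} if it equals $d\rho^2+F^2|d\bx|^2$ on $\{\rho>R-1\}$, for some profile $F$. We write $z+te_j$ for the image of $z$ under the translation of the coordinate $x^j$ by $t$.

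\begin{prop}\label{prop.erase}
Let $g$ be admissible and standard above $R\geq0$, and let $\eps>0$. Let $\Sigma>R+1$ be so large that $\PP_z(\tau_R<\infty)\leq\eps$ for $\rho(z)\geq\Sigma$ and all admissible metrics. Given $1\leq j\leq d-1$ and $N$, there are an admissible metric $\tilde g$ and a level $\tilde R>\Sigma+1$ such that:
\begin{enumerate}
\item $\tilde g=g$ on $\{\rho\leq\Sigma+1\}$, and $\tilde g$ is standard above $\tilde R$;
\item on $\{\rho>R-1\}$, the metric $\tilde g$ is invariant under the translations of $x^i$, for $i\neq j$;
\item every $[0,1]$-valued function $u$ harmonic for $\tilde g$ on $\{\rho<\tilde R\}$ satisfies
\[
|u(z+te_j)-u(z)|\leq10\eps\qquad\textrm{whenever }\rho(z)=\Sigma,\ |x^j(z)|\leq N,\ |t|\leq N .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Set $x=x^j$ and $y=(x^i)_{i\neq j}$.

\smallskip
\emph{Step 1: averaging over the fibre.} On $\{|\rho-\Sigma|<1\}$ the metric is already fixed, and is invariant under horizontal translations. By (H2), there is $\delta>0$ such that every $u$ as in (3) varies by at most $\eps$ at level $\Sigma$ under translations of $y$ of size at most $\delta$. Let $U$ be the average of the $y$-translates of $u$ against a fixed smooth probability density supported in the ball of radius $\delta$. Then $|U-u|\leq\eps$ at level $\Sigma$. If (2) holds, $U$ is harmonic on $\{R-1<\rho<\tilde R\}$. It is Lipschitz in $y$, with a constant $\ell$ that depends only on the density.

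\smallskip
\emph{Step 2: the metric.} Let $h_0$ be obtained by closing $h=F$ at level $\Sigma+1$. It does not depend on $x$, and $\iota(h_0)>0$. By Lemma \ref{lem.unif} and \eqref{eq.ydot}, there is $S>\Sigma+2$ such that, for every warping function $h$ with $\iota(h)\geq\iota(h_0)$,
\begin{equation}\label{eq.small}
\PP_z\Big(\sup_t|y_t-y_0|>\eps/\ell\Big)\leq\eps\qquad\textrm{when }\rho(z)=S .
\end{equation}
Let $\mathcal W$ be given by Proposition \ref{prop.base}, with all layers above $S$. By Lemma \ref{lem.unif}, there is $N'$ such that $\PP_z(|x_{T_S}|>N')\leq\eps$ for $z$ as in (3). Choose a level $S'$ at the top of one of the layers, so high that the total variation distance of Proposition \ref{prop.base} is at most $\eps$ for starting points at level $S$ with $|x|\leq N+N'$.

Discard the layers above $S'$. The remaining warping function $h$ does not depend on $x$ above $S'$. Let $Q$ solve $Q''=kQ$, with $Q(S')=0$ and $Q'(S')=1$. Its Wronskian with $f_0$ is positive, so $Q'\geq a_0Q$. Close both $h$ and $F$ at level $S'$ with $Q$, using the same constant $L$. We obtain a profile and a warping function which both equal $LQ$ above $S'+1$. Let $\tilde g$ be the corresponding metric \eqref{eq.warped} on $\{\rho>R-1\}$, and $g$ elsewhere. It is admissible, and (1) and (2) hold with $\tilde R=S'+2$.

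\smallskip
\emph{Step 3: coupling.} The metrics of $\mathcal W$ and $\tilde g$ agree on $\{R-1<\rho\leq S'\}$. So $U(z)=\EE_z[U(z_{T_{S'}\wedge\tau_R})]$ for the process on $\mathcal W$. Below level $S$, translations of $x$ are isometries of $\mathcal W$. We run the processes started at $z$ and $z+te_j$ as translates of each other until $T_S$, at which time they have the same $y$. We then couple them so that their base states on reaching level $S'$ agree with maximal probability.

Consider the following bad events. One of the processes reaches level $R$, with probability at most $2\eps$. The first one has $|x_{T_S}|>N'$, with probability at most $\eps$. This bound holds but the coupling fails, with probability at most $\eps$. One of them moves by more than $\eps/\ell$ in $y$ after $T_S$, with probability at most $2\eps$ by \eqref{eq.small}.

Outside these events, the two states at level $S'$ differ by a translation of $y$ of size at most $2\eps/\ell$. Hence $|U(z+te_j)-U(z)|\leq8\eps$, and (3) follows from Step 1.
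\end{proof}

\subsection{Poisson boundary of the full diffusion}

We can now prove Theorem \ref{thm.B}(2). Start from the metric $d\rho^2+f_0^2|d\bx|^2$ and fix $z_0$ over the origin. We modify the metric in successive rounds. At the beginning of round $n$ it is admissible and standard above some level $R\geq n$. Set $\eps=2^{-n}$.

Choose $\Sigma_1$ as in Proposition \ref{prop.erase}. Take it also so large that the unit balls centred at level $\Sigma_1$ are within $1/n$ of the Euclidean ball in the $C^n$ norm. Let
\[
\mathcal C_n:=\{\rho=\Sigma_1,\ |\bx|_\infty\leq N_1/2\}.
\]
By Lemma \ref{lem.unif}, we can choose $N_1$ so that $\PP_{z_0}(p_{T_{\Sigma_1}}\notin\mathcal C_n)\leq\eps$ for every admissible metric. Apply Proposition \ref{prop.erase} with $j=1$, $\Sigma_1$ and $N_1$.

Then apply it successively for $j=2,\dots,d-1$, each time to the metric just obtained, with a new level $\Sigma_j$ and a new bound $N_j\geq N_1$. We choose $N_j$ by Lemma \ref{lem.unif}, so that the process started over $\mathcal C_n$ reaches level $\Sigma_j$ with $|x^j|\leq N_j$ with probability at least $1-\eps$. This ends round $n$.

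Each application leaves the metric unchanged below the level $\tilde R$ produced by the previous one. So the metrics stabilize to an admissible metric. It satisfies $K<0$, and $K\leq-2/r^2$ for $r\geq1$.

Let $u$ be a $[0,1]$-valued harmonic function for this metric, and consider round $n$. By (1) and (2) of Proposition \ref{prop.erase}, translations of $x^j$ are isometries between the levels $R$ and $\Sigma_j$. Let $z$ lie over $\mathcal C_n$ and let $|t|\leq N_1$. The processes started at $z$ and $z+te_j$ can be run as translates of each other until $T_{\Sigma_j}\wedge\tau_R$. With probability at least $1-2\eps$, they stop at level $\Sigma_j$ at points to which (3) applies. Hence $|u(z+te_j)-u(z)|\leq12\eps$. Changing one coordinate at a time, we get
\begin{equation}\label{eq.osc}
|u(z)-u(z')|\leq12\,d\,2^{-n}
\end{equation}
whenever $z$ and $z'$ lie over $\mathcal C_n$ and are horizontal translates of each other.

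Suppose that a nonconstant bounded harmonic function exists. Then there is an invariant event $\mathcal A$ with $0<\PP_{z_0}(\mathcal A)<1$, and we take $u=\PP_\cdot(\mathcal A)$. By the Borel--Cantelli lemma, almost every path visits $\mathcal C_n$ for all large $n$. Take one such path along which $u\to1$, and another along which $u\to0$. They provide points $z_n$ and $z_n'$ over $\mathcal C_n$ with $u(z_n)\to1$ and $u(z'_n)\to0$. By \eqref{eq.osc}, we may translate $z_n$ so that both lie over the same point of $\mathcal C_n$. This contradicts Lemma \ref{lem.two}, and Theorem \ref{thm.B}(2) is proved. \qed

\appendix

\section{Kinetic Brownian motion on Cartan--Hadamard surfaces}\label{app}

We prove Theorem \ref{thm.B}(1) for $d=2$. The steering of Section \ref{sec.steer} is impossible here, because both sides of a geodesic are convex.

By \eqref{eq.power}, after decreasing $\beta$ slightly, we have $\Hess r\geq(\beta/r)(g-dr^2)$ for large $r$, with $\beta>1$. As in Proposition \ref{prop.angular}, it follows that $|\nabla\theta|\leq Cr^{-\beta}$ there. Let $s=r^\sharp+1/\gamma$ and $\nu=(\beta-1)/2$. Formula \eqref{eq.psi} is valid for $d=2$, and shows that $s_t^{-2\nu}$ is a supermartingale while $r_t$ is large. In particular, for each $R_*$,
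\begin{equation}\label{eq.trans2}
\PP_z(\tau_{R_*}<\infty)\to0\qquad\textrm{as }r(z)\to\infty .
\end{equation}

\subsection{One step of the angular motion}

\begin{lemma}\label{lem.step}
Let $R=r(z)$. Let $\zeta$ be the first time at which $|r_t-R|=R/2$ or $\operatorname{dist}(\theta_t,\theta_0)=R^{1-\beta}$. There is $c>0$ such that, for all large $R$,
\[
\EE_z[s_\zeta^{-\nu}]\leq s_0^{-\nu}-cR^{-\nu}.
\]
\end{lemma}

\begin{proof}
We first show that $\EE_z|r_\zeta-R|\geq cR$. Consider one of the two complete geodesics through $o$ with direction $\theta_0\pm R^{1-\beta}$, and let $D$ be the distance to it. A path from $p_0$ to this geodesic either leaves $\{r\geq R/2\}$, or has length at least $cR^\beta R^{1-\beta}$. So $D(p_0)\geq cR$.

Off the geodesic, $D$ is smooth and convex, with $|\nabla D|=1$. By \eqref{eq.sharp}, $D^\sharp(z_t)$ is a submartingale with bracket at most $Ct$, until the geodesic is hit. By Doob's inequality, it is hit before time $\eps R^2$ with probability at most $C\eps$. Fix $\eps$ so that the two geodesics together contribute at most $1/4$.

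Then either $\PP_z(|r_\zeta-R|=R/2)\geq1/4$, and the claim holds, or $\PP_z(\zeta\geq\eps R^2)\geq1/2$. In the second case \eqref{eq.r2} gives $\EE_z[r_\zeta^2-R^2]\geq\eps R^2/\gamma-CR$, and the claim holds again.

The variable $V=(s_\zeta/s_0)^{-2\nu}$ lies in a fixed compact subset of $(0,\infty)$. We know that $\EE_z[V]\leq1$, and the claim gives $\EE_z[(V-1)^2]\geq c$. On that compact set $\sqrt V\leq1+\frac12(V-1)-c(V-1)^2$. Hence $\EE_z[\sqrt V]\leq1-c$.
\end{proof}

\subsection{Long time asymptotics}

Fix $R_*$ large. Cut the path into successive steps as in Lemma \ref{lem.step}, and let $R_j$ be the radius at the beginning of step $j$. Let $j_*$ be the first index with $R_j<R_*$. Summing the estimate of the lemma, we get
\[
\EE_z\sum_{j<j_*}R_j^{1-\beta}\leq\EE_z\sum_{j<j_*}R_j^{-\nu}\leq C\,r(z)^{-\nu}.
\]
On the event $\{\tau_{R_*}=\infty\}$ we have $j_*=\infty$. Each step then lasts at least $cR_*$, so the steps cover all times, and $\sup_t\operatorname{dist}(\theta_t,\theta_0)\leq\sum_jR_j^{1-\beta}$. Together with \eqref{eq.trans2}, this gives the hypothesis of Lemma \ref{lem.criterion}, and completes the proof of Theorem \ref{thm.B}. \qed

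\end{document}
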